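\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\title{Universality of Spin Glasses under Limited Independence}
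\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a mean-field spin glass on $N$ spins with $k$-wise independent disorder has the same free energy and ground state energy as its fully independent version once $k/N\to\infty$. On the sphere this gives the Parisi formula under the optimal tail condition. The linear order is sharp for models with an interaction of degree at least three. When $k/(N\log^2N)\to\infty$, the law of samples from the Gibbs measure and the law of $\log Z$ at unit scale are also preserved, for Gaussian couplings and for bounded couplings with Ising spins. The key step is to approximate $1/Z$ in relative mean square by a polynomial of degree $O(N\log^2N)$.
\end{abstract}
\maketitle

\section{Introduction}

We determine the order of independence that the Parisi formula requires. A $p$-spin model has of order $N^p$ couplings, and we show that it is enough for every set of slightly more than order $N$ of them to be independent.

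\subsection{Statement of results}
Fix $P\ge1$ and $\gamma_1,\dots,\gamma_P\ge0$. The entries of a symmetric $p$-tensor are indexed by multisets $e=\{i_1,\dots,i_p\}$ of elements of $[N]$. Let $v_e$ be the reciprocal of the number of distinct orderings of $e$.

\begin{definition}
A \emph{disorder} is a family $J=(J^{(1)},\dots,J^{(P)})$ of random symmetric tensors of orders $1,\dots,P$ with $\E J_e=0$ and $\E J_e^2=v_e$. Its law may depend on $N$. It is \emph{$k$-wise independent} if every set of at most $k$ of the entries $J_e$ is independent. We write $J^{\ind}$ for a disorder with fully independent entries and the same one-dimensional marginals as $J$.
\end{definition}

Let $\cS_N$ and $\cB_N$ be the sphere and ball of radius $\sqrt N$ in $\R^N$, and let $\rho_N$ be any probability measure on $\cB_N$. The Hamiltonian, partition function and free energy are
\[
H_N(\sigma;J)=\sum_{p=1}^P\frac{\gamma_p}{N^{(p-1)/2}}\la J^{(p)},\sigma^{\otimes p}\ra,\qquad
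Z_\beta(J)=\int e^{\beta H_N(\sigma;J)}\,d\rho_N(\sigma),\qquad F_\beta(J)=\frac1\beta\log Z_\beta(J).
\]
The ground state energy $F_\infty(J)$ is the maximum of $H_N$ on the support of $\rho_N$. Uniform measure on $\cS_N$ gives the spherical model, and uniform measure on $\{\pm1\}^N$ gives the Ising model.

For Gaussian disorder, the limit of $F_\beta/N$ is given by the Parisi formula; see \cite{TalP,Pan} for Ising spins and \cite{TalS,Chen,CS} for the sphere. We denote the spherical limit by $\mathsf P(\beta)$. Universality in the disorder was proved for Ising spins in \cite{Tal02,CH,Cha}. The spherical case, which contains the Bai--Yin law \cite{BY}, is due to Sawhney and Sellke. We use the following special case of their result.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{SS}}]\label{thm:SS}
In the spherical model, suppose the entries of $J$ are independent and bounded uniformly in $N$. Then $F_\beta(J)/N\to\mathsf P(\beta)$ in probability for each $\beta\in(0,\infty]$.
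\end{theorem}

The same paper finds the optimal tail conditions, and Kim \cite{Kim} treats heavier tails. For universality of other observables see \cite{AC,YTC,CLSX}. These works assume full independence. The usual proofs exchange or integrate by parts in one entry while conditioning on all the others. Under $k$-wise independence that entry may be a function of the others. Indeed the whole disorder may be generated from $O(k\log N)$ random bits.

We impose the following conditions on the marginals, with suprema over all $N$ and all entries:
\begin{gather}
\lim_{s\to\infty}\sup\E\big[J_e^2\one_{|J_e|>s}\big]=0,\label{eq:UI}\\
\lim_{s\to\infty}\sup s^{2p}\,\P\big[|J^{(p)}_e|>s\big]=0\qquad(2\le p\le P).\label{eq:tail}
\end{gather}

\begin{theorem}\label{thm:main}
Let $J$ be $k_N$-wise independent with $k_N/N\to\infty$, and assume \eqref{eq:UI}. Suppose that either \eqref{eq:tail} holds or $\rho_N$ is supported in $[-1,1]^N$. Then for each $\beta\in(0,\infty]$ and any coupling of $J$ and $J^{\ind}$,
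\[
\big(F_\beta(J)-F_\beta(J^{\ind})\big)/N\to0\quad\text{in probability}.
\]
In the spherical model, \eqref{eq:UI} and \eqref{eq:tail} give $F_\beta(J)/N\to\mathsf P(\beta)$ in probability.
\end{theorem}

On the sphere, \eqref{eq:tail} is necessary already for i.i.d.\ entries \cite[Proposition 1.6]{SS}. The next result shows that the order of independence is sharp as well.

\begin{theorem}\label{thm:converse}
Consider the spherical or Ising model with $\gamma_p>0$ for some $p\ge3$. There are $c,C>0$ such that for every $\delta\in(0,1)$ and every sequence $1\le k_N\le N/4$, some $k_N$-wise independent disorder with entries $\pm\sqrt{v_e}$ satisfies
\[
\liminf_{N\to\infty}\P\bigg[\frac{F_\beta(J)}N\ge c\,\delta\Big(\frac N{k_N}\Big)^{(p-2)/4}-\frac C\beta\bigg]\ge1-\delta,\qquad\forall\beta\in(0,\infty].
\]
\end{theorem}

Thus at each temperature the Parisi formula fails when $k_N$ is a small multiple of $N$. When $k_N=o(N)$, the free energy per spin can diverge.

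Slightly more independence determines much finer statistics. Let $\Gamma_r(J)$ be the joint law, averaged over $J$, of $r$ independent samples from the Gibbs measure $Z_\beta^{-1}e^{\beta H_N}d\rho_N$.

\begin{theorem}\label{thm:gibbs}
Let $J$ be $k_N$-wise independent with $k_N/(N\log^2N)\to\infty$. Suppose that either each entry is Gaussian, or the entries are uniformly bounded and $\rho_N$ is supported in $[-1,1]^N$. Fix $\beta\in(0,\infty)$. Then for each fixed $r$,
\[
\|\Gamma_r(J)-\Gamma_r(J^{\ind})\|_{\mathrm{TV}}=O(N/k_N).
\]
Moreover, the L\'evy distance between the laws of $\log Z_\beta(J)$ and $\log Z_\beta(J^{\ind})$ tends to zero.
\end{theorem}

No rescaling of $\log Z_\beta$ is involved, and the Hamiltonian is not perturbed. So overlap distributions and ultrametricity carry over from independent disorder. So do limit laws for $\log Z_\beta$, such as those for the Sherrington--Kirkpatrick (SK) model at high and low temperature \cite{ALR,OAI} and for the spherical SK model \cite{BL}.

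Limited independence is a classical topic in pseudorandomness \cite{Baz,Raz,Bra}; see also \cite{She} for a recent sharp bound on set systems. The closest result to ours is due to Diakonikolas and Kane \cite{DK}. They show that $\wt O(d^2/\eps^2)$-wise independent Gaussians reproduce the distribution function of any degree-$d$ polynomial to error $\eps$, which is optimal up to logarithms. Approximating $Z_\beta$ by its Taylor expansion takes $d$ of order $N$. That route therefore asks for $k$ of order at least $N^2$, the total number of couplings in the SK model.

We do not know whether $k_N=CN$ suffices in Theorem~\ref{thm:main} for a large fixed $C$, or whether the logarithms in Theorem~\ref{thm:gibbs} are needed. Theorem~\ref{thm:converse} does not cover the SK model.

\subsection{Proof Outline}
Expectations of polynomials of degree $k$ are the same for $J$ and $J^{\ind}$. The partition function $Z$ is essentially a polynomial of degree $O(N)$, but at low temperature its moments are dominated by rare disorder. We instead construct a polynomial $W$ of nearly linear degree with $\E(ZW-1)^2=o(1)$ under $J^{\ind}$. This is again a statement about a polynomial, so it holds under $J$. Division by $Z$ can then be replaced by multiplication by $W$ under both laws.

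We obtain $W$ by applying a function $\psi$ of the degree operator $L$ to $1/Z$. The error must be controlled against the weight $Z^2$, which ranges over exponentially many scales. Following Davies \cite{Dav}, we conjugate $L$ by the weight. The numerical range of $ZLZ^{-1}$ lies in a parabola, so the Crouzeix--Palencia theorem \cite{CP} reduces the problem to choosing a scalar function. The same estimate, with a subexponential loss, gives the free energy for any $k_N/N\to\infty$.

Certifying one-sided bounds through $L^2$ approximations goes back to \cite{Baz,Raz}. In Gaussian space, \cite{DK} uses spectral filters for this purpose, controlled by finite speed of propagation. Polynomial approximation of Gibbs averages also arises in learning Gaussian mixtures \cite{GKL}.

Before this we truncate the disorder. We adapt the multi-scale truncation and the separation of large coordinates from \cite{SS}, together with the light--heavy dichotomy of \cite{FKS}, so that only moments of order $2N$ are used. For Theorem~\ref{thm:converse}, we show that a spiked tensor model can be completed to an exactly $k$-wise independent law.

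\subsection{Notation}
The constants $c,C$ may change between lines and never depend on $N$. ``With high probability'' means with probability $1-o(1)$. For a $p$-tensor $Y$ we write $Y(x^1,\dots,x^p)=\la Y,x^1\otimes\dots\otimes x^p\ra$, and $\|Y\|_{\inj}$ is the supremum of this over unit vectors. On $\cB_N$, the function $N^{-(p-1)/2}Y(\sigma,\dots,\sigma)$ is bounded by $\sqrt N\|Y\|_{\inj}$ and is $p\|Y\|_{\inj}$-Lipschitz.

We use the standard volumetric fact that a symmetric convex body in $\R^m$ lies in twice the convex hull of at most $5^m$ of its points. We call such a set of points a net.

\section{Reduction to bounded entries}\label{sec:trunc}

In this section all tensors are symmetric, with centered and $2N$-wise independent entries. Constants may depend on $p$. Applying a function to each entry preserves $k$-wise independence.

\begin{fact}\label{fact:bern}
Let the entries of $U$ be bounded by $s$ and have variance at most $v$. Let $q\le2N$ be even. Let $\mathcal X$ be a set of at most $e^{Aq}$ tuples $(x^1,\dots,x^p)$ with $\|x^l\|_2\le1$ and $\prod_l\|x^l\|_\infty\le\lambda$. Then with probability at least $1-e^{-pq}$,
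\[
\max_{\mathcal X}|U(x^1,\dots,x^p)|\le C_A\big(\sqrt{qv}+qs\lambda\big).
\]
\end{fact}
\begin{proof}
We have $U(x^1,\dots,x^p)=\sum_ec_eU_e$ with $\|c\|_2^2\le p!$ and $\|c\|_\infty\le p!\lambda$. Its $q$-th moment is the same as for independent entries. By Bernstein's inequality its $L^q$ norm is thus at most $C(\sqrt{qv}+qs\lambda)$. Apply Markov's inequality and a union bound.
\end{proof}

\begin{proposition}\label{prop:inj}
Fix $p\ge2$ and $\eta>0$. If the entries of the $p$-tensor $Y$ have variance at most $\eta^2$ and satisfy \eqref{eq:tail}, then $\|Y\|_{\inj}\le C\eta\sqrt N$ with high probability, where $C$ depends only on $p$.
\end{proposition}
\begin{proof}
Put $\kappa=1/(10p)$. For large $N$ we have $\P[|Y_e|>s]\le s^{-2p}$ for all $s\ge N^\kappa$. We split the values of $|Y_e|$ into the range $[0,N^\kappa]$, the ranges $(s,2s]$ for $s=2^iN^\kappa\le N^{1/2-\kappa}$ with $i\ge0$, and a last range $(s_*,\infty)$ with $s_*\ge N^{1/2-\kappa}$. Restricting $Y$ to a range and centering gives a tensor $U$, and these tensors sum to $Y$.

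\smallskip\noindent\emph{Large entries.}
By \eqref{eq:tail} and a union bound, $\max_e|Y_e|\le\eta\sqrt N$ with high probability. By pairwise independence, the probability that two entries above $s_*$ share an index is at most $CN^{2p-1}s_*^{-4p}=o(1)$. So we may assume that these entries have disjoint index sets $I_1,I_2,\dots$. On unit vectors they then contribute at most
\[
p!\,\eta\sqrt N\sum_b\|x^1|_{I_b}\|_2\,\|x^2|_{I_b}\|_2\le p!\,\eta\sqrt N.
\]
The centering tensor has Frobenius norm at most $CN^{p/2}s_*^{1-2p}\le C$.

\smallskip\noindent\emph{Intermediate entries.}
In the range $(s,2s]$, the entries of $U$ are bounded by $4s$ and have variance at most $4s^{-2}$. The $N$ entries of a fiber $U_{i_1,\dots,i_{p-1},\cdot}$ are independent. By Chernoff's bound, with high probability every fiber of $Y$ has at most $C(Ns^{-4}+\log N)$ entries in $(s,2s]$ in absolute value, for all $s$ at once. Every fiber of $U$ then has $\ell^1$ norm at most
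\[
D=C(Ns^{-3}+s\log N).
\]

Call a unit vector flat if its nonzero coordinates have equal modulus. A unit vector with ordered moduli $x_1^*\ge x_2^*\ge\cdots$ is a positive combination of flat vectors of total weight $\sum_mx_m^*(\sqrt m-\sqrt{m-1})\le C\sqrt{\log N}$. At the cost of a power of $\log N$, it suffices to test $U$ on flat vectors. By symmetry we may take their support sizes to be $m_1\le\dots\le m_p=m$. Set
\[
r=(m_1\cdots m_{p-1}/m)^{1/2},\qquad r_0=sN^{-1/2+\kappa/2}.
\]
If $r\le r_0$, summing over fibers gives $|U(x^1,\dots,x^p)|\le rD\le CN^{1/2-3\kappa/2}\log N$.

If $r>r_0$, take $q=2\min(N,\lceil m\log N\rceil)$. There are at most $\min(3^N,(2N)^m)^p\le e^{Cq}$ flat tuples with the given support sizes. Fact~\ref{fact:bern} with $\lambda=1/(rm)$ bounds $U$ on all of them by
\[
C\big(\sqrt N/s+s\log N/r\big)\le CN^{1/2-\kappa/2}\log N,
\]
except with probability $N^{-2p}$. We take a union bound over the support sizes and over $s$. The intermediate ranges contribute $o(\sqrt N)$ in total.

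\smallskip\noindent\emph{Small entries.}
Now $|U_e|\le2N^\kappa$, and the variances are at most $\eta^2$. Let $m=\lceil N^{3/4}\rceil$. Write each unit vector as $w+y$, where $w$ keeps its $m$ largest coordinates, so that $\|y\|_\infty\le m^{-1/2}$. Expand $U(x^1,\dots,x^p)$ into $2^p$ terms.

For a term with at least two $y$'s, pass to nets of the unit ball and of $\{\|y\|_2\le1,\ \|y\|_\infty\le m^{-1/2}\}$. Fact~\ref{fact:bern} with $q=2N$ and $\lambda=1/m$ gives the uniform bound $C(\eta\sqrt N+N^{1/4+\kappa})$.

Any other term is at most $f_w=\|U(w^1,\dots,w^{p-1},\cdot)\|_2$ for some $m$-sparse vectors $w^l$ in the unit ball. At the cost of a constant factor, each $w^l$ ranges over $(5N)^m$ net points. For fixed $w$, the function $f_w$ is convex and $\sqrt{p!}$-Lipschitz in the entries, and $\E f_w^2\le p!\,\eta^2N$. For independent entries, Talagrand's convex concentration inequality (see \cite{BLM}) gives
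\[
\|f_w\|_{L^q}\le C(\eta\sqrt N+N^\kappa\sqrt q).
\]
For even $q$, the power $f_w^q$ is a polynomial of degree $q$. So the bound holds for $U$ with $q=2\lceil m\log N\rceil\le2N$. Since $N^\kappa\sqrt q=o(\sqrt N)$, Markov's inequality and a union bound finish the proof.
\end{proof}

\begin{lemma}\label{lem:trunc}
Under the hypotheses of Theorem~\ref{thm:main}, for each $\eps>0$ there is a uniformly bounded disorder $\hat J$ with
\[
\limsup_{N\to\infty}\P\Big[\sup_{\sigma\in\operatorname{supp}\rho_N}|H_N(\sigma;J)-H_N(\sigma;\hat J)|>\eps N\Big]\le\eps .
\]
Each $\hat J_e$ is a function of $J_e$, and the function depends only on $\eps$ and the marginals.
\end{lemma}
\begin{proof}
Center $J_e\one_{|J_e|\le M}$ and rescale it to have variance $v_e$; call the result $\hat J_e$. By \eqref{eq:UI}, the scaling factors tend to $1$ uniformly as $M\to\infty$. Given $\eta>0$, we may therefore fix $M$ so that $|\hat J_e|\le4M$ and $Y=J-\hat J$ has variances at most $\eta^2$.

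If \eqref{eq:tail} holds for $J$, it holds for $Y$. Proposition~\ref{prop:inj} handles $p\ge2$, and $\E\|Y^{(1)}\|_2\le\eta\sqrt N$.

If $\rho_N$ is supported in the cube, split $Y^{(p)}$ at height $s=\eta N^{(p-1)/2}$ and center both parts. Apply Fact~\ref{fact:bern} to the lower part, with $q=2N$ and $x^l\in\{\pm N^{-1/2}\}^N$. By multilinearity, its contribution to $H_N$ on the cube is at most $C\eta N$ with high probability. The absolute values of the entries of the upper part have expected sum at most $2N^p\eta^2/s$. So this part contributes at most $C\eta N$ in expectation. In both cases the claim follows for small $\eta$.
\end{proof}

\section{Weighted Polynomial Approximation}\label{sec:approx}

The argument for bounded disorder does not use the tensor structure, so we work more generally.

\begin{definition}
Let $K\ge2$ and $B\ge1$. A \emph{$(K,B)$-system} is a probability space $(\Omega,\rho)$ with a measurable map $a:\Omega\to[-B,B]^n$. The range of $a$ must lie in the convex hull of a set $T\subset\R^n$ with $|T|\le e^K$ and $\max_{t\in T}\|t\|_2^2\le K$. For $x\in\R^n$ we put
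\[
H_\omega(x)=\la a(\omega),x\ra,\qquad Z(x)=\int e^{H_\omega(x)}d\rho(\omega),\qquad \la g\ra_x=\frac1{Z(x)}\int g(\omega)e^{H_\omega(x)}d\rho(\omega).
\]
\end{definition}

Fix such a system. Let $\mu$ be a product of centered, finitely supported laws on $[-1,1]$. In this section $\E$ and $\|\cdot\|$ refer to $L^2(\mu)$. Here and in Section~\ref{sec:bounded}, constants depend only on $B$.

Let $\E_e$ average over coordinate $e$, and set $D_e=I-\E_e$ and $L=\sum_eD_e$. The $D_e$ are commuting orthogonal projections, so $L$ has spectrum in $\{0,\dots,n\}$. Let $\Pi_j$ be the projection onto the eigenspace of $j$. The sum $V_j$ of the eigenspaces of $0,\dots,j$ is the span of the functions of at most $j$ coordinates \cite[Section 8.3]{OD}. In particular $V_iV_j\subseteq V_{i+j}$.

Fix an even integer $d\ge C_0K$, where $C_0$ is a large constant. Write $\exp_j$ for the degree-$j$ Taylor polynomial of the exponential, and put
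\[
\wt Z=\int\exp_d(H_\omega)\,d\rho(\omega)\in V_d .
\]
Since $d$ is even, $\exp_d$ is positive on $\R$.

\begin{lemma}\label{lem:mult}
If $\|a\|_2^2\le K$, $j\ge C_0K$ and $f\in V_j$, then
\[
\|e^{\la a,x\ra}f\|\le e^{j/4}\|f\|,\qquad \big\|\big(e^{\la a,x\ra}-\exp_j\la a,x\ra\big)f\big\|\le e^{-j}\|f\|.
\]
\end{lemma}
\begin{proof}
Let $g=\la a,x\ra f\in V_{j+1}$. Since $\E[x_e\,\E_ef\,\E_eg]=0$, we have $|\E[x_efg]|\le\|D_ef\|\|g\|+\|f\|\|D_eg\|$. Also $\sum_e\|D_ef\|^2=\E[fLf]\le j\|f\|^2$, and similarly for $g$. Multiplying by $|a_e|$ and summing gives $\|g\|\le2\sqrt{K(j+1)}\|f\|$. By induction,
\[
\|\la a,x\ra^if\|/i!\le(4K(i+j))^{i/2}\|f\|/i!.
\]
The terms with $i\le j$ sum to at most $e^{\sqrt{8Kj}}\|f\|$. Each term with $i>j$ is at most $(8e^2K/i)^{i/2}\|f\|\le e^{-2i}\|f\|$.
\end{proof}

By Minkowski's inequality, $\|Zf\|\le e^{j/4}\|f\|$ for such $j$ and $f$, and $\|(Z-\wt Z)f\|\le e^{-d}\|f\|$ for $f\in V_d$.

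\subsection{The numerical range}
We use the weights $w=\log Z$ and $w=-H_\omega/2$. The second is the log-partition function of a one-point system, so estimates for the first apply to it.

Let $x^{(e)}$ be $x$ with coordinate $e$ replaced by an independent copy $x_e'$, and let $\delta_e=w(x^{(e)})-w(x)$. For $w=\log Z$ we have $\delta_e=\log\la e^{a_e(x_e'-x_e)}\ra_x$, so $|\delta_e|\le2B$. Jensen's inequality and $\log u\le u-1$ give
\begin{equation}\label{eq:delta}
|\delta_e|\le2e^{2B}\la|a_e|\ra_x,\qquad 0\le\delta_e-\la a_e\ra_x(x_e'-x_e)\le2e^{2B}\la a_e^2\ra_x .
\end{equation}
Hence, pointwise,
\begin{equation}\label{eq:h}
\sum_e\sinh^2\delta_e\le h^2,\qquad h:=2e^{4B}\sqrt K.
\end{equation}

\begin{lemma}\label{lem:range}
Let $A=e^wLe^{-w}$ and $\mathcal R=\{\zeta^2:\zeta\in\mathbb C,\ |\operatorname{Im}\zeta|\le h\}$. For every entire function $\varphi$,
\[
\|\varphi(A)\|_{L^2\to L^2}\le3\sup_{\mathcal R}|\varphi|.
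\]
\end{lemma}
\begin{proof}
The theorem of Crouzeix and Palencia \cite{CP} states that $\|\varphi(A)\|\le(1+\sqrt2)\sup|\varphi|$, where the supremum is over the numerical range $\{\E[\bar fAf]:\|f\|=1\}$ and $f$ is complex-valued. We show that the numerical range lies in $\mathcal R$.

Fix such an $f$. Write $f_e=f(x^{(e)})$ and $\mathcal E=\frac12\sum_e\E|f-f_e|^2$. The identity $\E[\bar gLf]=\frac12\sum_e\E[(f-f_e)(\bar g-\bar g_e)]$, applied to $e^{-w}f$ and $e^wf$, gives
\[
z:=\E[\bar fAf]=\mathcal E-\sum_e\E\big[(\cosh\delta_e-1)\operatorname{Re}(f\bar f_e)\big]-i\sum_e\E\big[\sinh\delta_e\operatorname{Im}(f\bar f_e)\big].
\]
For the real part, use $2|ff_e|\le|f|^2+|f_e|^2$, the exchangeability of $x$ and $x^{(e)}$, and $\cosh\delta-1\le\frac12\sinh^2\delta$. With \eqref{eq:h} these give $\operatorname{Re}z\ge\mathcal E-h^2/2$. For the imaginary part, $|\operatorname{Im}(f\bar f_e)|\le|f||f-f_e|$, so Cauchy--Schwarz gives $(\operatorname{Im}z)^2\le2h^2\mathcal E$. Therefore $(\operatorname{Im}z)^2\le4h^2(\operatorname{Re}z+h^2)$. This inequality describes $\mathcal R$.
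\end{proof}

\subsection{Approximating the reciprocal}
Put $u=\sqrt d/h$ and define
\begin{equation}\label{eq:tau}
\tau=\frac d{\cosh u-1}\le Ch^2e^{-u/2},\qquad\psi(z)=\exp\Big(-\tau\big(\cosh(\sqrt z/h)-1\big)\Big).
\end{equation}
The function $\psi$ is entire, $\psi(0)=1$, and $0<\psi\le1$ on $[0,\infty)$. The ratio $(\cosh(\sqrt t/h)-1)/t$ increases in $t>0$, so $\psi(j)\le e^{-j}$ for $j\ge d$. Since $\operatorname{Re}\cosh\zeta\ge0$ for $|\operatorname{Im}\zeta|\le1$, we have $|\psi|\le e^\tau$ on $\mathcal R$. Let
\[
\Psi=\sum_{j\le d}\psi(j)\Pi_j .
\]
This is a contraction of $L^2(\mu)$ that fixes constants and has range in $V_d$.

\begin{lemma}\label{lem:weighted}
For $w=\log Z$ or $w=-H_\omega/2$, and any $f$,
\[
\|e^w(\Psi-\psi(L))f\|\le e^{-d/2}\|f\|,\qquad\|e^w\Psi f\|\le3e^\tau\|e^wf\|+e^{-d/2}\|f\|.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mult}, the first norm is at most $\sum_{j>d}e^{-j}e^{j/4}\|\Pi_jf\|$. The second bound then follows from $e^w\psi(L)f=\psi(A)(e^wf)$ and Lemma~\ref{lem:range}.
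\end{proof}

\begin{proposition}\label{prop:recip}
If $d\ge C_0K\log^2K$, then $W=\Psi(1/Z)\in V_d$ satisfies $\|\wt ZW-1\|\le CK/d$.
\end{proposition}
\begin{proof}
Here $u$ exceeds a large multiple of $\log K$, and $d=h^2u^2$. So $\tau\le1$, and $de^{-u/4}$ is as small as we wish. For $|z|\le d/16$, \eqref{eq:tau} gives
\[
\tau\,|\cosh(\sqrt z/h)-1|\le\tau|z|h^{-2}e^{u/4}\le C|z|e^{-u/4}\le|z|/d,
\]
and hence $|\psi(z)-1|\le2|z|/d$. On the rest of $\mathcal R$ we have $|\psi-1|\le4\le64|z|/d$. Thus the entire function $\varphi(z)=(\psi(z)-1)/z$ is bounded by $64/d$ on $\mathcal R$. With $A=ZLZ^{-1}$, Lemma~\ref{lem:range} yields
\[
\|Z\psi(L)(1/Z)-1\|=\|\varphi(A)A1\|\le192\,\|A1\|/d .
\]

Using $|1-e^{-\delta}-\delta|\le\sinh^2\delta$, \eqref{eq:delta} and \eqref{eq:h}, we find
\[
A1=\sum_e\E_{x_e'}[1-e^{-\delta_e}]=-\la H_\omega(x)\ra_x+O(K).
\]
Let $S(x)=\max_{t\in T}|\la t,x\ra|$, which bounds every $|H_\omega(x)|$. Each $x_e$ is dominated in convex order by a random sign, so Khintchine's inequality gives
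\begin{equation}\label{eq:S}
\E S^q\le e^K(qK)^{q/2}\qquad\text{for even }q.
\end{equation}
Taking $q=2\lceil K\rceil$ shows that $\|A1\|\le CK$.

Finally, the inequalities of Jensen and Hoeffding give $\|1/Z\|\le e^K$. By Lemmas~\ref{lem:mult} and~\ref{lem:weighted}, replacing $\psi(L)$ by $\Psi$ and $Z$ by $\wt Z$ costs at most $2e^{K-d/2}\le CK/d$.
\end{proof}

\section{Universality for Bounded or Gaussian Disorder}\label{sec:bounded}

We now prove the general comparison behind Theorems~\ref{thm:main} and~\ref{thm:gibbs}. Its bounds do not depend on the number $n$ of couplings.

\begin{theorem}\label{thm:general}
Consider a $(K,B)$-system. Let $\nu$ be a $k$-wise independent law on $[-1,1]^n$ with centered coordinates, and let $\mu$ be the product of its marginals. There are $c,C>0$ depending only on $B$ such that:
\begin{itemize}
\item[(a)] If $k\ge CK$, then for $0<y\le K$,
\[
\nu\Big(|\log Z-\E_\mu\log Z|>CKe^{-c\sqrt{k/K}}+y\Big)\le CK/y^2 .
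\]
\item[(b)] If $k\ge CK\log^2K$, then $\big|\E_\nu\la g\ra_x-\E_\mu\la g\ra_x\big|\le CK/k$ for all measurable $g:\Omega\to[-1,1]$.
\end{itemize}
Both statements also hold when the marginals are standard Gaussian. In that case the constants are absolute and no bound $B$ is needed.
\end{theorem}

\subsection{Reductions}
It suffices to treat finitely supported marginals. For bounded marginals, replace each coordinate by its conditional expectation on a fine partition of $[-1,1]$ and pass to the limit.

For Gaussian marginals, apply the quantile map sending each $x_e$ to a variable $x_e^m$ distributed as $m^{-1/2}$ times a sum of $m$ independent signs. Given these variables, choose signs $(R_{e,i})_{i\le m}$ uniformly subject to $m^{-1/2}\sum_iR_{e,i}=x^m_e$, independently for different $e$. The signs are $k$-wise independent under $\nu$ and independent under $\mu$. Their coefficients $a_e/\sqrt m$ form a $(K,1)$-system once $m\ge K$. Now let $m\to\infty$. We have $x^m\to x$ almost surely and in $L^2$, while $\log Z$ is Lipschitz and $\la g\ra_x$ is bounded and continuous. Both conclusions therefore pass to the limit.

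Let $d$ be the largest even integer with $4d\le k$. Then
\begin{equation}\label{eq:match}
\E_\nu f=\E_\mu f,\qquad\forall f\in V_{4d}.
\end{equation}
The bound \eqref{eq:S} comes from $S^q\le\sum_{t\in T}\la t,x\ra^q$, so it holds under $\nu$ for $q=d$. Hence the event $\cG=\{S\le d/10\}$ has probability at least $1-e^{-d}$ under both laws. For $|t|\le d/10$, the relative error of $\exp_d(t)$ is at most $e^{d/5}(e/10)^d\le e^{-d}$. Thus
\begin{equation}\label{eq:taylor}
\big|e^{-\theta H_\omega}\exp_d(\theta H_\omega)-1\big|\le e^{-d}\qquad\text{on }\cG,\text{ for all }\omega\text{ and }|\theta|\le1.
\end{equation}

\subsection{Gibbs averages}
\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $\wt Z_g=\int g\exp_d(H_\omega)\,d\rho$. Since $\exp_d>0$, we have $|\wt Z_g|\le\wt Z$. With $W$ from Proposition~\ref{prop:recip}, it follows that
\[
|\wt Z_g/\wt Z-\wt Z_gW|\le|1-\wt ZW|.
\]
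The square of the right side lies in $V_{4d}$. By \eqref{eq:match}, the right side has expectation at most $CK/d$ under both laws. Also $\E_\nu[\wt Z_gW]=\E_\mu[\wt Z_gW]$. Finally, \eqref{eq:taylor} shows that $|\la g\ra_x-\wt Z_g/\wt Z|$ has expectation at most $Ce^{-d}$ under both laws.
\end{proof}

\subsection{Free energy}
\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $m=\E_\mu\log Z$. By Jensen's inequality, $0\le m\le K/2$. The Efron--Stein inequality and \eqref{eq:h} give $\operatorname{Var}_\mu(\log Z)\le h^2$.

Let $f$ be the indicator of $\{\log Z\le m+y/2\}$ or of $\{\log Z\ge m-y/2\}$, and put $Q=\Psi f\in V_d$. Since $1-Q=\Psi(1-f)$, \eqref{eq:match} gives
\begin{equation}\label{eq:Q}
\nu(Q<1/2)\le4\E_\mu(1-Q)^2\le4\E_\mu(1-f)\le16h^2/y^2.
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Take $s=m+y/2$ and $f=\one_{Z\le e^s}$. Lemmas~\ref{lem:mult} and~\ref{lem:weighted} give $\|\wt ZQ\|\le5e^{\tau+s}$ in $L^2(\mu)$, and hence in $L^2(\nu)$. On $\cG\cap\{Q\ge1/2\}$ we have $Z\le4\wt ZQ$. Markov's inequality and \eqref{eq:Q} yield
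\[
\nu(\log Z>m+\tau+y)\le e^{-d}+16h^2/y^2+400e^{-y}.
\]

\smallskip\noindent\emph{Lower bound.}
Take $s=m-y/2\in[-K/2,K/2]$ and $f=\one_{Z\ge e^s}$. We divide $f$ among the configurations according to their Gibbs weights:
\[
f_\omega=fe^{H_\omega}/Z,\qquad Q_\omega=\Psi f_\omega,\qquad U=\int\big(\exp_d(-H_\omega/2)\,Q_\omega\big)^2d\rho(\omega)\in V_{4d}.
\]
Then $Q=\int Q_\omega\,d\rho$. We have $\|f_\omega\|\le e^{K-s}\le e^{2K}$ and
\[
\int\|e^{-H_\omega/2}f_\omega\|^2d\rho=\E_\mu[f/Z]\le e^{-s}.
\]
Lemmas~\ref{lem:mult} and~\ref{lem:weighted}, with weight $-H_\omega/2$, therefore give
\[
\E_\nu U=\E_\mu U\le18e^{2\tau-s}+8e^{4K-d}\le20e^{2\tau-s}.
\]
On $\cG$, Cauchy--Schwarz and \eqref{eq:taylor} show that $Q^2\le Z\int e^{-H_\omega}Q_\omega^2\,d\rho\le2ZU$. If also $Q\ge1/2$, then $1/Z\le8U$. Hence
\[
\nu(\log Z<m-2\tau-y)\le e^{-d}+16h^2/y^2+160e^{-y/2}.
\]
Both probabilities are at most $CK/y^2$ for $y\le K$. By \eqref{eq:tau}, $\tau\le CKe^{-c\sqrt{k/K}}$.
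\end{proof}

\section{Proofs of the main theorems}

Write $H_N(\sigma;J)=\sum_ea_e(\sigma)J_e$, summing over entries of all orders. Then $\|a(\sigma)\|_2^2\le CN$ on $\cB_N$, and $\|a(\sigma)\|_\infty\le C$ on $[-1,1]^N$.

\subsection{Free Energy and Ground State}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:trunc} applies to $J$ and $J^{\ind}$ with the same entrywise functions. So we may assume $|J_e|\le M$ for a constant $M$. The last assertion of the theorem then follows from the first and Theorem~\ref{thm:SS}.

Fix $\eps>0$. By Proposition~\ref{prop:inj} with $\eta=1$, and $\|J^{(1)}\|_2\le M\sqrt N$, the function $H_N$ is $C_M\sqrt N$-Lipschitz on $\cB_N$ with high probability. Let $\pi$ round each point of $\cB_N$ to within $\eps\sqrt N/C_M$, with image a set of at most $e^{DN}$ points of $\cB_N$. Here $D=D(\eps,M)$.

Let $a^B(\sigma)$ be $a(\sigma)$ with all coordinates of modulus above $B$ set to zero. This changes $H_N$ by at most $M\|a(\sigma)\|_2^2/B$, which is below $\eps N$ for a large constant $B$. So with high probability $H_N$ is uniformly within $2\eps N$ of
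\[
H_N'(\sigma)=\la a^B(\pi(\sigma)),J\ra .
\]

For $\beta<\infty$, the partition function of $H_N'$ is that of a $(K,B')$-system in the variables $J_e/M$, with $K=O(N)$ and $B'=O(1)$. Apply Theorem~\ref{thm:general}(a) with $y=N^{2/3}$ to $J$ and to $J^{\ind}$. Since $k_N/K\to\infty$, the two free energies of $H_N'$ are within $o(N)$ of the same number with high probability.

For $\beta=\infty$, use the uniform measure on $\pi(\operatorname{supp}\rho_N)$ at inverse temperature $D/\eps$. Its free energy is within $\eps N$ of $\max H_N'$, and the same argument applies. Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Gibbs Measure and Fluctuations}
\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
For $\sigma\in\cB_N$, the tensor $(\sigma/\sqrt N)^{\otimes p}$ lies in $2^p$ times the convex hull of the products of $p$ points of a net of the unit ball. Hence $a(\cB_N)$ lies in the convex hull of $e^{CN}$ vectors of norm at most $C\sqrt N$.

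Let $\Omega=\cB_N^r$, with measure $\rho_N^{\otimes r}$ and energy $\beta\sum_{l\le r}H_N(\sigma^l)$. After rescaling the entries, this is a system with $K=O_r(N)$. In the bounded case we restrict $\Omega$ to the cube and have $B=O_r(1)$. The total variation bound is then Theorem~\ref{thm:general}(b).

For the last assertion, fix $s\in\R$. Add to $\Omega$ a point $*$ of energy $0$ and mass $e^{rs}$, and renormalize the measure. The parameters $K,B$ do not depend on $s$, and
\[
\la\one_*\ra=\big(1+e^{r(\log Z_\beta-s)}\big)^{-1}.
\]
This lies between $\one_{\log Z_\beta\le s-\eps}-e^{-r\eps}$ and $\one_{\log Z_\beta\le s+\eps}+e^{-r\eps}$. By Theorem~\ref{thm:general}(b), uniformly in $s$,
\[
\P[\log Z_\beta(J)\le s-\eps]\le\P[\log Z_\beta(J^{\ind})\le s+\eps]+2e^{-r\eps}+o(1).
\]
The same holds with $J$ and $J^{\ind}$ exchanged. Take $r$ large in terms of $\eps$.
\end{proof}

\subsection{Necessity of Linear Independence Order}
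We prove Theorem~\ref{thm:converse}. Let $\mu$ be the uniform law on signs $(X_e)$ indexed by the $p$-element subsets of $[N]$. Given $\lambda>0$ with $b=\lambda N^{-(p-1)/2}\le1$, define a planted law $\mu_*$ as follows. Draw $\sigma\in\{\pm1\}^N$ uniformly, and then draw the $X_e$ independently with means $b\prod_{i\in e}\sigma_i$.

Call a set $S$ of edges even if every vertex has even degree in it. Then
\[
\frac{d\mu_*}{d\mu}=\sum_{j\ge0}\Lambda_j,\qquad\Lambda_j=b^j\sum_{S\text{ even},\ |S|=j}\ \prod_{e\in S}X_e .
\]
For $q=2$, the next lemma is the usual low-degree computation for tensor PCA \cite{KWB}. We need large $q$, where hypercontractivity loses too much when $p=3$.

\begin{lemma}\label{lem:count}
If $p\ge3$, $j\ge1$, $q$ is even and $jq\le N$, then $\|\Lambda_j\|_{L^q(\mu)}\le\big(C\lambda(jq/N)^{(p-2)/4}\big)^j$.
\end{lemma}
\begin{proof}
Let $m=jq/2$. Then $\E\Lambda_j^q=b^{2m}\mathcal N$, where $\mathcal N$ counts the tuples $(S_1,\dots,S_q)$ of even sets of size $j$ in which every edge occurs an even number of times.

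Given such a tuple, pair off the occurrences of each edge. This produces $m$ distinct \emph{links} $(e,\{\alpha,\alpha'\})$ with $e\in S_\alpha\cap S_{\alpha'}$ and $\alpha\ne\alpha'$. Call $\{\alpha,\alpha'\}$ the type of the link. Each $\alpha\in[q]$ lies in the types of exactly $j$ links.

For a vertex $i$, the links with $i\in e$ form a loopless multigraph on $[q]$ with even degrees. Split it into cycles and give them color $i$. Each link lies in $p$ cycles, and their colors determine its edge. Number the links in any of the $m!$ ways. The \emph{diagram} records the types of the numbered links and the multiset of cycles, without colors. If $\ell$ denotes the number of cycles, then
\[
m!\,\mathcal N\le\sum_{\text{diagrams}}N^\ell .
\]

Join two links if they form one of the cycles of length two. Joined links have the same type. Let $t$ be the number of components of this graph, and put $D=(p-1)m-\ell$. We claim that
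\begin{equation}\label{eq:D}
D\ge(p-2)m/2,\qquad D\ge t.
\end{equation}
Let each cycle distribute a unit weight equally among its links. Each link receives at most $p/2$, which gives the first bound. An isolated link receives at most $p/3\le p-2$. A component with $v\ge2$ links receives at most $pv/2\le(p-1)v-1$. Summing over components gives the second bound.

Now we count the diagrams with given $t$ and $\ell$. A rooted spanning forest of the graph can be chosen in at most $2^mm^{m-t}$ ways, and the types of its roots in at most $q^{2t}$ ways. These choices fix all types and $m-t$ of the cycles.

The other $\ell-m+t$ cycles have total length $pm-2(m-t)$. List them one at a time. Each starts at the first link not yet in $p$ listed cycles, and proceeds through the larger element of its type. There are at most $2^{pm}$ choices for the sequence of lengths. Each link after the first in a cycle has at most $j$ choices, and there are $D+t$ such steps.

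Using $m=jq/2$ and \eqref{eq:D}, the number of diagrams is at most
\[
C^mm^{m-t}q^{2t}j^{D+t}=C^mm^m(2q)^tj^D\le(2C)^mm^m(jq)^D.
\]
Also $b^{2m}N^\ell=\lambda^{2m}N^{-D}$ and $m!\ge(m/e)^m$. Summing over the at most $pm^2$ pairs $(t,\ell)$ and using \eqref{eq:D} again gives $\E\Lambda_j^q\le\big(C\lambda^2(jq/N)^{(p-2)/2}\big)^m$.
\end{proof}

We pass to exact independence by linear duality, as in \cite{OZ}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $k=k_N$ and take $\lambda=c_0\delta(N/k)^{(p-2)/4}$ with $c_0$ small. Let $f\ge0$ be a polynomial of degree at most $k$ in the signs. By \cite[Theorem 9.22]{OD}, $\|f\|_2\le e^k\|f\|_1$.

For $1\le j\le k$ let $q=2\lceil k/j\rceil$, so that $2k\le jq\le4k\le N$. Interpolation gives
\[
\|f\|_{q/(q-1)}\le\|f\|_1^{1-2/q}\|f\|_2^{2/q}\le e^j\,\E_\mu f .
\]
Lemma~\ref{lem:count} gives $\|\Lambda_j\|_q\le(\delta/e)^j$. By H\"older's inequality,
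\[
\E_{\mu_*}f=\sum_{j=0}^k\E_\mu[f\Lambda_j]\le\frac{\E_\mu f}{1-\delta}.
\]
Thus $\E_\mu-(1-\delta)\E_{\mu_*}$ is a positive functional on the polynomials of degree at most $k$. This space contains the constants. By the M.~Riesz extension theorem, the functional is integration against a nonnegative measure $\nu'$. The law $\nu=(1-\delta)\mu_*+\nu'$ is therefore exactly $k$-wise independent, with uniform marginals.

Draw $X\sim\nu$ and set $J_e=\sqrt{v_e}X_e$. Fill all other entries of $J$ with independent signs times $\sqrt{v_e}$. It remains to bound $F_\beta$ below when $X\sim\mu_*$.

Condition on the planted $\sigma$, and let $\rho'$ be $\rho_N$ conditioned on $\{x:\la x,\sigma\ra\ge N/2\}$. In both models this set has measure at least $e^{-CN}$. Jensen's inequality gives
\[
F_\beta\ge\int H_N\,d\rho'-CN/\beta .
\]
The integral has conditional variance $O(N)$. Its conditional mean is
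\[
\gamma_p\sqrt{p!}\,\lambda N^{1-p}\int e_p(\sigma_1x_1,\dots,\sigma_Nx_N)\,d\rho'(x),
\]
where $e_p$ is the elementary symmetric polynomial. For $\|y\|_2^2=N$, Newton's identities give $p!\,e_p(y)=(\sum_iy_i)^p+O(N^{p-1})$. So the mean is at least $c\lambda N$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Extensions}

Theorem~\ref{thm:main} allows any $\rho_N$, so it includes products of spheres and $\ell^q$ balls with $q>2$. Theorem~\ref{thm:general} also applies outside mean-field models. For example, a directed polymer of length $N$ in a bounded or Gaussian environment is a system with $K=O(N)$. We give two further consequences.

\subsection{Suprema of Gaussian Processes}
\begin{corollary}
Let $T$ be a set of $m\ge2$ points in the unit ball of $\R^n$, and let $0<\eps\le1/2$. Let $G$ be a standard Gaussian vector. Let $X$ have $k$-wise independent standard Gaussian coordinates, where $k\ge C\eps^{-2}\log^2(1/\eps)\log m$. Then
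\[
\P\Big[\big|\max_{t\in T}\la t,X\ra-\E\max_{t\in T}\la t,G\ra\big|>\eps\sqrt{\log m}\Big]\le\frac C{\eps^2\log m}.
\]
\end{corollary}
\begin{proof}
Take $K=9\eps^{-2}\log m$ and $a(t)=\sqrt K\,t$, with $\rho$ uniform on $T$. Then
\[
0\le\max_{t\in T}\la t,x\ra-K^{-1/2}\log Z(x)\le\eps\sqrt{\log m}/3 .
\]
Our assumption on $k$ gives $CKe^{-c\sqrt{k/K}}\le\log m$. Apply Theorem~\ref{thm:general}(a) with $y=\log m$.
\end{proof}

\subsection{Arithmetic Disorder}
The following small-bias construction is from \cite{AGHP}. Number the entries of the disorder $1,\dots,n$, where $n\le PN^P$. Let $r=r_N$ be a prime, and let $\chi$ be the Legendre symbol modulo $r$, with $\chi(0)=1$. Choose $z$ uniformly modulo $r$ and put $J_e=\sqrt{v_e}\,\chi(z+e)$.

\begin{corollary}
If $\log r/(N\log N)\to\infty$, then in the spherical model $F_\beta(J)/N\to\mathsf P(\beta)$ in probability for all $\beta\in(0,\infty]$. If $\log r/(N\log^3N)\to\infty$, then in the Ising model the laws of $\log Z_\beta$ and of finitely many Gibbs samples are within $o(1)$ of those for independent signs, in the distances of Theorem~\ref{thm:gibbs}.
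\end{corollary}
\begin{proof}
By Weil's bound, any nonempty product of at most $k$ of the signs has mean at most $3k/\sqrt r$ in absolute value. By \cite{AGM}, a law on $\{\pm1\}^n$ whose nonempty products of at most $k$ coordinates have bias at most $\theta$ is within total variation distance $n^k\theta$ of a $k$-wise independent uniform law. This distance tends to zero when $k\log N=o(\log r)$. Choose such a $k$ that also satisfies the hypothesis of Theorem~\ref{thm:main} or Theorem~\ref{thm:gibbs}, respectively.
\end{proof}

\end{document}
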